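\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Partial regularity with general sensitivity]{\bf Partial regularity for the 3D chemotaxis-Navier-Stokes equations with general sensitivity at the first blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aerobic bacteria swim up oxygen gradients and stir the surrounding fluid by their weight. For the simplest three-dimensional model of this process, Chen, Li and Wang proved an $\eps$-regularity criterion and deduced that the singular set at the first blow-up time has zero $\frac53$-dimensional measure. Their proof and its later refinements use an entropy inequality, which requires an algebraic relation between the sensitivity and the consumption rate. We remove this requirement. For every bounded sensitivity, scalar or matrix-valued, we prove an $\eps$-regularity criterion in which the only condition on the cells is a small local mass and no smallness is asked of the oxygen. Under a mild lower bound on the consumption rate, we then obtain an a priori energy estimate for the fluid and show that the singular set has zero one-dimensional Hausdorff measure, for data of any size. The proofs rest on a barrier for the cell density and on a count of the times at which the cells can concentrate.
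\end{abstract}
\maketitle

{\small {\bf Keywords:} chemotaxis-Navier-Stokes, partial regularity, matrix-valued sensitivity}

{\small {\bf Mathematics Subject Classification:} 35Q30; 35Q92; 35B65; 76D05.}

\section{The question}

We study the following system for swimming bacteria, oxygen and a viscous incompressible fluid in $\R^3$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n-\Delta n=-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\\
&\partial_t c+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=-n\nabla\phi,\qquad \nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n\ge0$, the oxygen concentration $c\ge0$, the velocity $u$ and the pressure $p$. The scalar case $S=\chi(c)\,\mathrm{Id}$ is the model of Tuval et al.\ \cite{Tuval}, and a matrix $S$ allows for rotational components of the cell flux. We fix an upper bound $M>0$ for the initial oxygen concentration. We assume that $S:\R^3\times[0,\infty)\times[0,M]\to\R^{3\times3}$ is continuous and bounded, that $\kappa\ge0$ is continuous on $[0,M]$ with $\kappa(0)=0$, and that $\nabla\phi\in L^\infty$. Put
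\[
A=1+M\|S\|_\infty+M^{-1}\|\kappa\|_\infty+\|\nabla\phi\|_\infty .
\]

The large-data theory in three dimensions is built on an entropy inequality, which couples $\int n\ln n$ with a weighted Dirichlet integral of $c$. It requires a scalar sensitivity that is suitably related to $\kappa$. In that setting Winkler \cite{W16} constructed global weak solutions. For $\chi=1$ and $\kappa(c)=c$, Shi, Wang and Yang \cite{SWY} recently proved global regularity when the fluid obeys the Stokes equations.

Much less is known without the entropy. For matrix-valued $S$ and no fluid, Winkler \cite{W15} constructed generalized solutions, whose flux $nS\nabla c$ need not be integrable. With the three-dimensional Navier-Stokes coupling there are results for small data \cite{CL}, and for sensitivities that decay faster than $n^{-1/3}$ by a power \cite{Bl}. In the plane, Ahn, Kang and Lee \cite{AKL} have proved global regularity for general $\chi$ and $\kappa$. There the conservation of mass is enough to bound the energy of the fluid. In $\R^3$ the bound $n\nabla\phi\in L^\infty_tL^1_x$ is critical for the Navier-Stokes scaling, and for large mass it does not close the energy estimate.

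For the Navier-Stokes equations, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singular set $\cS$ satisfies $\mathcal P^1(\cS)=0$, where $\mathcal P^s$ is the parabolic Hausdorff measure. The first result of this type for \eqref{sys} is due to Chen, Li and Wang \cite{CLW}. For $\chi=1$ and $\kappa(c)=c$ they showed that a point at the first blow-up time is regular if
\begin{equation}\label{old}
\sup_t\int_{B_1}\big(n+|n\ln n|+|\nabla\sqrt{c+1}|^2+|u|^2\big)
+\iint_{Q_1}\big(|\nabla\sqrt n|^2+|\nabla^2\sqrt{c+1}|^2+|\nabla u|^2+|p|^{\frac32}\big)
\end{equation}
is small, and they deduced that $\mathcal P^{5/3}(\cS)=0$. Chen, Li, Wang and Wang \cite{CLWW} improved this to $\mathcal P^{1+\delta}(\cS)=0$ for every $\delta>0$. They treat suitable weak solutions, and assume that $\kappa$ is nondecreasing and convex with $\kappa(s)=\Theta_0s\chi(s)$. See Y.~Chen and Yu \cite{CY} for partial regularity in a half-space. This leaves two questions.

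\smallskip
\noindent{\it Q1: Is there an $\eps$-regularity criterion that asks of the cells only a small local mass?}

\noindent{\it Q2: Does $\mathcal P^1(\cS)=0$ hold for \eqref{sys} with large data and no entropy structure?}
\smallskip

We answer both at the first blow-up time. Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$ and $Q_r=Q_r(0,0)$.

\begin{definition}
A regular solution on $\R^3\times[t_*,T)$ is a solution of \eqref{sys} with $n\ge0$, $0\le c\le M$ and $n(t_*)\in L^1$, such that for every $T'<T$ the functions $n,\nabla c,u,\nabla u$ are bounded and continuous on $\R^3\times[t_*,T']$ and $u\in C([t_*,T'];H^1)\cap L^2(t_*,T';H^2)$. A point $z_0=(x_0,T)$ is regular if $(n,\nabla c,u)$ is bounded in some $Q_r(z_0)$. The remaining points of $\R^3\times\{T\}$ form the singular set $\cS$.
\end{definition}

This class contains the local $H^2\times H^3\times H^3$ solutions of \cite{CKL} with finite mass, which are the solutions considered in \cite{CLW}. Our first result answers Q1.

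\begin{theorem}\label{thm1}
There is $\eps_1=\eps_1(A)>0$ with the following property. If a regular solution on $\R^3\times[-1,0)$ satisfies
\begin{equation}\label{new}
\sup_{-1<t<0}\int_{B_1(x_0)}\big(n+|u|^2\big)\,dx+\iint_{Q_1(x_0,0)}\big(|\nabla u|^2+|p|\big)\,dxdt\le\eps_1,
\end{equation}
then $(x_0,0)$ is a regular point.
\end{theorem}

Thus the four terms of \eqref{old} that involve $n\ln n$, $\nabla\sqrt n$ or $c$ can be deleted, and $S$ and $\kappa$ can be arbitrary.

For Q2 we need oxygen to be consumed at the levels where the cells respond to it. Let $S^*(s)=\sup\{|S(x,n,s')|:x\in\R^3,\ n\ge0,\ s'\le s\}$, and assume that for some $\kappa_0>0$ and $k\ge1$
\begin{equation}\label{K}
\kappa(s)\ge\kappa_0\Big(\int_0^sS^*(s')\,ds'\Big)^k\qquad\text{for }0\le s\le M .
\end{equation}

\begin{remark}
Condition \eqref{K} holds for every bounded $S$ as soon as $\kappa(s)$ is bounded below by a positive multiple of a power of $s$. Examples are $\kappa(s)=s$ and $\kappa(s)=s/(1+s)$. It also holds for cut-off laws in which $\chi$ and $\kappa$ are multiples of one nondecreasing function. Finally, it holds under the assumptions of \cite{CLWW}, since there $\chi$ is nondecreasing and $\int_0^s\chi\le\kappa(s)/\Theta_0$.
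\end{remark}

The next theorem replaces the missing energy inequality.

\begin{theorem}\label{thm2}
Assume \eqref{K}, and let $(n,c,u)$ be a regular solution on $\R^3\times[0,T)$ with $T<\infty$. For every $\eps>0$ one can write $u=v+w$ with $\dv v=\dv w=0$ and
\begin{gather*}
\sup_{0<t<T}\|v(t)\|_{L^{3,\infty}}\le\eps,\qquad v\in L^\infty(0,T;L^2)\cap L^4(\R^3\times(0,T)),\\
w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gather*}
In particular, the kinetic energy stays bounded up to time $T$.
\end{theorem}

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm2}, $\mathcal P^1(\cS)=0$.
\end{theorem}

\begin{remark}
(i) Theorems \ref{thm2} and \ref{thm3} assume no smallness and no bound on the solution near time $T$. The exponent $1$ is that of \cite{CKN}, and \eqref{sys} contains the Navier-Stokes equations as the case $n=0$.

(ii) The constant $\eps_1$ comes from a compactness argument and is not explicit, unlike the thresholds in \cite{CLW,CLWW}. Like \cite{CLW}, and unlike \cite{CLWW}, we treat only the first blow-up time. We do not decide whether \eqref{K} can be omitted, or whether the mass can be omitted from \eqref{new}.

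(iii) The idea behind Theorem \ref{thm1} is that a singular point must be joined to the boundary of the cylinder by a chain of cylinders in which $n$ has critical size. In three dimensions such a chain leaves behind a mass proportional to its length. The idea behind Theorem \ref{thm2} is that a dense cluster of cells exhausts its oxygen and then spreads like a passive scalar, so it cannot form again too often.

(iv) Several ingredients have known sources. Concave functions of $n$ are used in \cite{W15}, and sublinear powers of $n$ weighted by the signal in \cite{LW}. A comparison of $n$ with a free heat flow appears in \cite{AKL}, together with the subtraction of a Stokes flow from $u$. Splitting off a small critical part of $u$ goes back to Calder\'on \cite{Ca}. Lemma \ref{fisher} adapts the Fisher information computation of \cite{W16,CLW}.
\end{remark}

Section 2 contains the technical lemmas. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5. Constants $C$, and those implicit in $\lesssim$, may depend on $A$. When \eqref{K} is assumed they may also depend on $M,\kappa_0,k$, and in Section 4 on $T$ and the total mass.

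\section{Preliminaries and technical lemmas}

Dividing $c$ by $M$, we assume that $M=1$. Set
\[
\cL=\partial_t+u\cdot\nabla-\Delta,\qquad b=S\nabla c,\qquad f=\kappa(c)n,\qquad F=-n\nabla\phi .
\]
Then
\begin{equation}\label{str}
\cL n=-\dv(nb),\quad \cL c=-f,\quad 0\le c\le1,\quad |b|\le A|\nabla c|,\quad 0\le f\le An,\quad |F|\le An .
\end{equation}
These relations and \eqref{K} are preserved by the scaling $(n,c,u)\mapsto(r^2n,c,ru)(rx,r^2t)$ for $r\le1$. The mass $m=\int n(t)$ is constant. By the strong maximum principle, $n>0$ after the initial time unless $n\equiv0$. In the latter case all statements about $n$ below are trivial.

We use Nash's estimate \cite{Na}: if $\cL\omega=0$, then
\begin{equation}\label{nash}
\|\omega(t)\|_s\le C(t-t')^{-\frac32(1-\frac1s)}\|\omega(t')\|_1,\qquad t>t',\quad 1\le s\le\infty .
\end{equation}
The constant does not depend on $u$, because $\dv u=0$.

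Let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Balls in $\R^4$ are taken in this metric. By $P_r(z)$ we denote the part of the ball of radius $r$ about $z=(x,t)$ that lies before the final time. With $\bar u(t')$ the mean of $u(t')$ over $B_r(x)$, define the scale invariant quantities
\begin{gather*}
U(z,r)=\Big(r^{-3}\iint_{P_r(z)}|u|^2\Big)^{\frac12},\\
E(z,r)=\Big(r^{-3}\iint_{P_r(z)}|u-\bar u|^2\Big)^{\frac12}+r^{-2}\iint_{P_r(z)}|F| .
\end{gather*}
For $g,h\ge0$ on $\R^4$ put
\[
Ih(z)=\int_{\R^4}\frac{h(z')}{d(z,z')^4}\,dz',\qquad
[h]_\beta=\sup_P r^\beta\Big(\fint_Ph^{\frac65}\Big)^{\frac56},\qquad
\langle g\rangle=\sup_Pr\Big(\fint_Pg^{\frac32}\Big)^{\frac23},
\]
where $P$ runs over all balls and $r$ is the radius of $P$. The Fefferman-Phong-Adams trace inequality in the space of homogeneous type $(\R^4,d,dz)$ states that
\begin{equation}\label{adams}
\|g\,Ih\|_{L^{6/5}(\R^4)}\le C\langle g\rangle\|h\|_{L^{6/5}(\R^4)};
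\end{equation}
see \cite{SW}, and also \cite{Kr}. It has the following consequence, of the type of Olsen's inequality \cite{Ol}.

\begin{lemma}\label{morrey}
For $\beta\in\{2,3\}$ and every ball $P$ of radius $r$,
\[
\fint_PIh\le Cr^{1-\beta}[h]_\beta,\qquad [g\,Ih]_\beta\le C\langle g\rangle[h]_\beta .
\]
\end{lemma}

\begin{proof}
Summing over dyadic annuli gives $I(h\one_{(2P)^c})\lesssim r^{1-\beta}[h]_\beta$ on $P$. For $h\one_{2P}$, use Fubini's theorem in the first estimate and \eqref{adams} in the second.
\end{proof}

The next lemma says that the chemotactic drift is small where the cells are scarce, however large $n$ is elsewhere.

\begin{lemma}\label{scarce}
For every $\eps_*>0$ there are $K\ge4$ and $\delta_*>0$, depending only on $\eps_*$ and $A$, such that if \eqref{str} holds in $P_{Kr}(z)$ and $U(z,Kr)\le\delta_*$, then
\[
r^{-3}\iint_{P_r(z)}|\nabla c|^2\le C,\qquad
r^{-\frac72}\iint_{P_r(z)\cap\{n\le\delta_*r^{-2}\}}|\nabla c|^{\frac32}\le\eps_* .
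\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $r=1$, and take $K=j$, $\delta_*=j^{-2}$, so that $\|u\|_{L^2(P_K(z))}\le j^{-1/2}$. For every constant $\bar c$,
\begin{equation}\label{cacc}
\cL(c-\bar c)^2=-2|\nabla c|^2-2(c-\bar c)f .
\end{equation}
With $\bar c=0$ and a cut-off function this gives the first estimate.

Suppose that the second estimate fails for every $j$. After a translation we have solutions $(n_j,c_j,u_j)$ in $Q_{j-1}$ with $u_j\to0$ in $L^2$, with $\nabla c_j$ bounded in each $L^2(Q_R)$, and with
\begin{equation}\label{contra}
\iint_{Q_2\cap\{n_j\le j^{-2}\}}|\nabla c_j|^{\frac32}>\eps_* .
\end{equation}
Let $\theta=(\ln j)^{-1/2}\le\frac12$ and $h_j=H(n_j)$, where $H(n)=(jn)^\theta/(1+(jn)^\theta)$. Then $h_j\le e^{-\sqrt{\ln j}}$ where $n_j\le j^{-2}$, and $h_j\ge\frac12$ where $n_j\ge j^{-1}$. Moreover
\[
nH'=\theta H(1-H),\qquad -n^2H''=\theta H(1-H)\big(1-\theta(1-2H)\big).
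\]
Since $\cL H(n)=-H''|\nabla n|^2+nH''b\cdot\nabla n-\dv(nH'b)$, Young's inequality gives
\begin{equation}\label{hj}
\cL h_j\ge\theta^{-1}|\nabla h_j|^2-\theta\dv\tilde b_j-\theta|b_j|^2,\qquad|\tilde b_j|\le|b_j| .
\end{equation}
Testing with a cut-off shows that $\nabla h_j\to0$ in each $L^2(Q_R)$. Testing with a fixed $0\le\zeta\in C_c^\infty(\R^3)$ then shows that $\int h_j\zeta\,dx$ is nondecreasing in $t$, up to an error that tends to zero locally uniformly. By Helly's theorem and Poincar\'e's inequality, a subsequence of $h_j$ converges in each $L^2(Q_R)$ to a nondecreasing function $h(t)$. Choose $t^*\in[-\infty,0]$ so that $h=0$ for $t<t^*$ and $h>0$ for $t>t^*$.

The set $Q_2\cap\{t>t^*,\ n_j\le j^{-2}\}$ has measure tending to zero. By H\"older's inequality its contribution to \eqref{contra} tends to zero.

Now let $0\le\psi\in C_c^\infty(\{t<t^*\})$. We have
\[
\cL\big(h_j(1-c_j)\big)=(1-c_j)\cL h_j+h_jf_j+2\nabla h_j\cdot\nabla c_j .
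\]
Testing with $\psi$ and using \eqref{hj} gives $\iint h_jf_j\psi\to0$, because $h_j,\nabla h_j\to0$ in $L^2$ on the support of $\psi$. As $f_j\le2h_jf_j+A/j$, we get $f_j\to0$ in $L^1_{\rm loc}(\{t<t^*\})$. By the Aubin-Lions lemma, a subsequence of $c_j$ converges in $L^2_{\rm loc}(\{t<t^*\})$ to a bounded ancient solution of the heat equation, which is a constant $\bar c$. Then \eqref{cacc} gives $\nabla c_j\to0$ in $L^2_{\rm loc}(\{t<t^*\})$, and hence in $L^{3/2}(Q_2\cap\{t<t^*\})$. This contradicts \eqref{contra}.
\end{proof}

The last two lemmas are used only for Theorem \ref{thm2}. The first takes the place of the local entropy inequality.

\begin{lemma}\label{mono}
Assume \eqref{K}. There are $\alpha\in(0,\frac1{10}]$ and $\Phi:[0,1]\to[1,2]$ with the following property. Let $\omega>0$ be a strong solution of $\cL\omega=g\ge0$, let $y=\omega^{1-\alpha}n^\alpha$, and let $\psi$ be smooth with compact spatial support. Then
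\begin{align*}
\frac d{dt}\int\psi^2y\,\Phi(c)\ge{}&\frac12\int\psi^2g\Big(\frac n\omega\Big)^\alpha-C\int\psi^2\omega^{1-\alpha}|\nabla\ln\omega|^{2+2\alpha}\\
&-C\int y\big(|\partial_t\psi^2|+|\Delta\psi^2|+|\nabla\psi|^2+|u||\nabla\psi^2|\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\sigma=S^*/A$, $\Psi(s)=\int_0^s\sigma^2$ and $\Phi(s)=2-\int_0^s\Psi$. Since $\sigma$ is nondecreasing, $\Psi\le\sigma^2\le1$. Also $|b|\le A\sigma(c)|\nabla c|$, and $f\gtrsim n\Psi(c)^k$ by \eqref{K}. Put $X=\nabla\ln\omega$ and $Z=\nabla\ln(n/\omega)$. Then $\nabla y=y(X+\alpha Z)$ and
\begin{gather*}
\cL y=(1-\alpha)g(n/\omega)^\alpha+\alpha(1-\alpha)y\big(|Z|^2-b\cdot Z\big)-\alpha\dv(yb),\\
\cL\Phi(c)=\Psi f+\sigma^2|\nabla c|^2 .
\end{gather*}
Therefore
\begin{align*}
\frac d{dt}\int\psi^2y\Phi={}&(1-\alpha)\int\psi^2\Phi g\Big(\frac n\omega\Big)^\alpha+\int y\Phi\,\big(\partial_t+\Delta+(u+\alpha b)\cdot\nabla\big)\psi^2\\
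&+\int\psi^2y\big(\Psi f+\sigma^2|\nabla c|^2+2\Psi\nabla c\cdot X\big)\\
&+\alpha\int\psi^2y\big((1-\alpha)\Phi(|Z|^2-b\cdot Z)+2\Psi\nabla c\cdot Z-\Psi b\cdot\nabla c\big).
\end{align*}
The last line is at least $-C\alpha\int\psi^2y\sigma^2|\nabla c|^2$. Fix $\alpha\le\min\{\frac1{10},\frac1k\}$ with $C\alpha\le\frac14$. Next,
\[
\alpha\Phi|b||\nabla\psi^2|\le\tfrac14\psi^2\sigma^2|\nabla c|^2+C|\nabla\psi|^2,\qquad
2\Psi|\nabla c||X|\le\tfrac14\sigma^2|\nabla c|^2+4\Psi|X|^2 .
\]
Finally $(n^\alpha\Psi)^{1+1/\alpha}\le n^{1+\alpha}\Psi^{1+k}\lesssim n^\alpha\Psi f$, so Young's inequality gives
\[
4y\Psi|X|^2\le y\Psi f+C\omega^{1-\alpha}|X|^{2+2\alpha}. \qedhere
\]
\end{proof}

\begin{lemma}\label{fisher}
Let $u=v+w$ with $\dv v=\dv w=0$, $v\in L^4_{t,x}$ and $w\in L^2_tH^1_x$. Let $\cL\theta=g$, $\cL\Omega\ge0$ and $0\le\theta\le\Omega$. Assume that $\inf\Omega>0$, and that $\theta$ and $\Omega-{\rm const}$ belong to $W^{2,1}_s$ for all $2\le s<\infty$. Then $X=\nabla\theta/\Omega$ satisfies
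\[
\frac d{dt}\int\Omega|X|^2+\frac1C\int\Omega|X|^4\le C\int\frac{g^2}\Omega+C\|\Omega(t)\|_\infty\big(\|\nabla w\|_2^2+\|v\|_4^4\big).
\]
\end{lemma}

\begin{proof}
Differentiating the equation for $\theta$ gives
\[
\cL\frac{|\nabla\theta|^2}\Omega=2X\cdot\nabla g-2X_i\partial_iu_j\partial_j\theta-|X|^2\cL\Omega-2\Omega|\nabla X|^2 .
\]
We integrate over $\R^3$. The first term becomes $-2\int g\dv X$. Two integrations by parts give
\[
-\int X_i\partial_iv_j\partial_j\theta=\int v_j\big(\dv X\,\partial_j\theta-\partial_jX_i\,\partial_i\theta\big).
\]
Hence
\[
\frac d{dt}\int\Omega|X|^2+2\int\Omega|\nabla X|^2\le C\int\big(|g||\nabla X|+\Omega|\nabla w||X|^2+\Omega|v||X||\nabla X|\big).
\]
Moreover $\int\Omega|X|^4=-\int\theta\dv(|X|^2X)\lesssim\int\Omega|X|^2|\nabla X|$, so $\int\Omega|X|^4\lesssim\int\Omega|\nabla X|^2$. Young's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

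We prove a dichotomy that will also be used in Section 5. Fix a smooth cut-off $\xi$, supported in $B_1\times(-1,0]$ and equal to $1$ on $Q_{3/4}$. With $\mathbb P$ the Leray projection, let
\[
\hat u(t)=\int_{-1}^te^{(t-s)\Delta}\mathbb P\big[\xi\,(F-\dv(u\otimes u))\big](s)\,ds .
\]

\begin{proposition}\label{dich}
There are $\eps,m_0>0$, depending only on $A$, with the following property. Suppose that a regular solution on $\R^3\times[-1,0)$ satisfies:
\begin{itemize}
\item[(a)] $\|u\|_{L^2(Q_1)}+\|F\|_{L^1(Q_1)}+\|u-\hat u\|_{L^\infty(Q_{1/2})}\le\eps$;
\item[(b)] $\sum r_j\le\eps$ for every disjoint family $P_{r_j}(z_j)$ with $z_j\in Q_{1/4}$, $r_j\le\frac14$ and $E(z_j,r_j)>\eps$.
\end{itemize}
If $(0,0)$ is singular, then there is $C'<\infty$, depending on the solution, such that for every $t_1<0$ close to $0$ there is a function $\tilde n$, supported in $B_{1/2}$, with
\begin{equation}\label{wake}
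0\le\tilde n\le n(t_1),\qquad\int\tilde n\ge m_0,\qquad\int_{B_s(x)}\tilde n\le C's^2\quad\text{for all }x\in\R^3,\ s>0 .
\end{equation}
\end{proposition}

\begin{proof}
We use a large parameter $L$ and small parameters $\eps_*,\delta,\rho_0,\eps$, chosen in this order. Constants $C$ do not depend on them.

{\bf Step I. The velocity is small outside a few balls.}
By Vitali's lemma and (b), the sets $P_r(z)$ with $z\in Q_{1/4}$, $r\le\frac14$ and $E(z,r)>\eps$ are covered by sets $P_{s_j}(z_j)$ with $\sum s_j\le5\eps$. We call these the exceptional balls. For each $t_1<0$ only finitely many of them meet $\{t\le t_1\}$. Indeed, the sets $P_{s_j/5}(z_j)$ are disjoint, and $E(z,r)=O(r)$ uniformly for balls that stay away from time $0$. A point of $Q_{1/4}$ outside the exceptional balls is called good. We claim that
\begin{equation}\label{good}
U(z,r)+E(z,r)\le C\eps\qquad\text{for good }z\text{ and }r\le\tfrac14 .
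\end{equation}

Let $O$ be the Oseen kernel, and let $\varrho_r$ be a standard mollifier supported in $B_r$. Recall that
\begin{equation}\label{oseen}
|\nabla^l(\varrho_r*O)(z)|\le C(r+d(z,0))^{-3-l},\qquad l=0,1,\quad r\ge0 .
\end{equation}
Let $z=(x,t)$ be good, $r\le\frac1{16}$, and $t'<0$ with $|t'-t|<r^2$. In the integral for $(\varrho_r*\hat u)(x,t')$ we insert a smooth dyadic partition of unity about $z$. It has a piece in $P_R(z)$ for each $R=2r,4r,\dots\le\frac14$, and a remainder at distance $\gtrsim1$ from $z$. The remainder contributes $O(\eps)$ by (a). In the piece of size $R$ we replace $\dv(u\otimes u)$ by $\dv(u\otimes u-\bar u\otimes\bar u)$, where $\bar u$ is the mean over $B_R(x)$, and integrate by parts. By \eqref{oseen} this piece contributes at most $CR^{-1}E(z,R)(1+U(z,R))$. Since $U(z,r)\lesssim E(z,r)+r\sup_{t'}|(\varrho_r*u)(x,t')|$, we obtain
\begin{equation}\label{rec}
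U(z,r)\le CE(z,r)+C\sum_R\frac rR\,E(z,R)\big(1+U(z,R)\big)+C\eps .
\end{equation}
For $r\ge\frac1{16}$ we have $U(z,r)\le C\eps$ by (a). The supremum of $U(z,r)$ over $r\le\frac14$ is finite because $t<0$, and $E(z,\cdot)\le\eps$. So \eqref{good} follows by absorption.

{\bf Step II. A chain of dense cylinders.}
Call $\rho\in(\rho_0,2\rho_0)$ free if all points of $\{d(z,0)=\rho,\ t<0\}$ are good. The radii that are not free have measure at most $10\eps\le\rho_0/2$. For a free $\rho$ let
\[
D(z)=\min\big\{\rho-|x|,\sqrt{t+\rho^2}\big\},\qquad\Xi=D^2n+D|u|\quad\text{in }Q_\rho .
\]
If $\Xi\le1$ in $Q_\rho$, then $n$ and $u$ are bounded near $(0,0)$, and so is $\nabla c$ by interior parabolic estimates. As $(0,0)$ is singular, there is a first time at which $\Xi$ takes the value $1$, say at $z_\rho$. Put $d_\rho=D(z_\rho)$. There is a good point $z^*$ with $d(z^*,0)=\rho$ and $d(z^*,z_\rho)=d_\rho$. Moreover
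\begin{equation}\label{first}
n\le4d_\rho^{-2},\qquad|u|\le2d_\rho^{-1}\qquad\text{in }Q_{d_\rho/2}(z_\rho).
\end{equation}

We estimate $\hat u(z_\rho)$ by \eqref{oseen} with $r=0$. Let $0<\theta<\frac12$. Within distance $\theta d_\rho$ of $z_\rho$ we use \eqref{first}. At distance $R\in[\theta d_\rho,\frac18]$ we use \eqref{good} and $P_R(z_\rho)\subset P_{R+d_\rho}(z^*)$. Further away we use (a). The result is
\[
d_\rho|u(z_\rho)|\le C\theta+C(\theta)\eps\le\tfrac12,
\]
if $\theta=\theta(A)$ and then $\eps$ are small. Hence $n(z_\rho)\ge\frac12d_\rho^{-2}$.

By \eqref{first} and $0\le c\le1$, we have $|\nabla c|\le C/d_\rho$ in $Q_{d_\rho/4}(z_\rho)$. The interior H\"older estimate for $n$ then gives $\gamma_0=\gamma_0(A)\in(0,\frac18)$ such that
\begin{equation}\label{dense}
n\ge\tfrac14d_\rho^{-2}\qquad\text{in }Z_\rho:=Q_{\gamma_0d_\rho}(z_\rho).
\end{equation}

The intervals $(\rho-2d_\rho,\rho+2d_\rho)$ cover the free radii. Choose finitely many disjoint ones, indexed by $i$, with $\sum d_i\ge\rho_0/C$, and define
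\[
\nu=\delta\sum_i\frac{d_i}{|Z_i|}\one_{Z_i},\qquad\text{so that}\quad\|\nu\|_1\ge\frac{\delta\rho_0}C .
\]
For every ball $P$ of radius $r$,
\begin{equation}\label{frost}
\iint_P\nu\le C\delta r .
\end{equation}
To see this, note that $z\mapsto d(z,0)$ is $1$-Lipschitz and maps $Z_i$ into $[\rho_i-\frac98d_i,\rho_i+\frac98d_i]$. So the cylinders that meet $P$ and have $d_i\le2r$ correspond to disjoint intervals inside an interval of length $Cr$. At most one cylinder with $d_i>2r$ meets $P$, and it contributes at most $C\delta d_i(r/d_i)^5$.

{\bf Step III. The barrier.}
Let $G$ be the set of good points of $Q_{L\rho_0}$. We claim that, given $C_1$ and $\eps_*$, if $\delta$, $\rho_0$ and $\eps$ are small enough, then for every $W\ge0$
\begin{equation}\label{weak}
\fint_PW\le C_1\delta r^{-2}\ \text{ for all balls }P\quad\Longrightarrow\quad
\big\langle(|u|+|b|)\one_{G\cap\{n<W\}}\big\rangle\le\eps_* .
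\end{equation}
Since $G\subset Q_{L\rho_0}$, it suffices to consider balls of radius at most $L\rho_0$ that meet $G$. After doubling the radius, we may assume that the center $z$ is good. The term $|u|$ is small by \eqref{good}. Let $K,\delta_*$ be given by Lemma \ref{scarce} for a sufficiently small value of its parameter. By \eqref{good}, that lemma applies in $P_r(z)$ if $8KL\rho_0\le1$ and $C\eps\le\delta_*$. Its second estimate handles $|b|$ on $\{n\le\delta_*r^{-2}\}$. The rest of $\{n<W\}$ lies in $\{W>\delta_*r^{-2}\}$, which fills at most a fraction $C_1\delta/\delta_*$ of the ball. There we use the first estimate and H\"older's inequality. This proves \eqref{weak}.

Let $\Gamma$ be the heat kernel. Since $\Gamma\lesssim d(\cdot,0)^{-3}$ and $|\nabla\Gamma|\lesssim d(\cdot,0)^{-4}$, there is $C_*$ such that $\Gamma*h\le C_*I(Ih)$ and $|\nabla\Gamma|*h\le C_*Ih$ for all $h\ge0$. Put $h_0=I\nu$. By \eqref{frost}, and since $d(\cdot,0)^{-4}\in L^{6/5}_{\rm loc}$, we have $[h_0]_3\le C\delta$. As $h_0$ is bounded, also $[h_0]_2<\infty$. Define increasing sequences by
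\[
W_l=C_*Ih_l,\qquad h_{l+1}=h_0+(|u|+|b|)\one_{G\cap\{n<W_l\}}W_l .
\]
If $\eps_*$ is small, Lemma \ref{morrey} and \eqref{weak} show by induction that $[h_l]_\beta\le2[h_0]_\beta$ for $\beta=2,3$. Let $W=\lim W_l$ and $V=(u+b)\one_{G\cap\{n<W\}}$. Then
\begin{equation}\label{maj}
\Gamma*\nu+|\nabla\Gamma|*(|V|W)\le W,
\end{equation}
and for all balls $P$ of radius $r$,
\begin{gather}
\iint_PW\le C\delta r^3,\qquad\iint_P|V|W\le C\eps_*\delta r^2,\label{W3}\\
\iint_PW\le C'r^4,\qquad\iint_P|V|W\le C'r^3 .\label{W2}
\end{gather}
Here $C'$ depends on $\nu$. Let $q$ solve
\[
\partial_tq-\Delta q+\dv(Vq)=\nu,\qquad q=0\ \text{ for }t\le-4\rho_0^2 .
\]
The drift $V$ is bounded on $\{t\le t_1\}$ for each $t_1<0$. So $q$ is a nonnegative weak solution, $\int q(t)\le\|\nu\|_1$, and $q$ is the limit of its Picard iterates. By \eqref{maj}, $q\le W$.

{\bf Step IV. Comparison with $n$.}
Let $t_1<0$ be later than all the $Z_i$. For each exceptional ball that meets $\{t\le t_1\}$, take a standard cut-off $\chi_j$, equal to $1$ on the ball and supported in its double. Take a standard cut-off $\zeta_0(x)$, equal to $1$ on $B_{L\rho_0/2}$ and supported in $B_{L\rho_0}$. Put $\zeta=(\zeta_0-\sum\chi_j)_+^2$. For $-4\rho_0^2\le t\le t_1$ the function $\zeta$ vanishes outside $G$. By convexity,
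\begin{equation}\label{zeta}
(\partial_t+\Delta+V\cdot\nabla)\zeta\ge-2\big(|\Delta\zeta_0|+|V||\nabla\zeta_0|\big)-2\sum_j\big(|\partial_t\chi_j|+|\Delta\chi_j|+|V||\nabla\chi_j|\big).
\end{equation}

On $G\cap\{q>n\}$ we have $n<W$, so there $q$ and $n$ have the same drift $V=u+b$. Test the equation for $q-n$ with $\zeta\min\{(q-n)_+/\lambda,1\}$ and let $\lambda\to0$. This gives
\[
\int\big((q-n)_+\zeta\big)(t_1)\le\iint_{\{q>n\}}\nu\zeta+\iint(q-n)_+(\partial_t+\Delta+V\cdot\nabla)\zeta ,
\]
where the time integrals end at $t_1$. Subtract this from the equation for $q$ tested with $\zeta$. For $\tilde n=(\zeta\min\{q,n\})(t_1)$ we find
\begin{equation}\label{cmp}
\int\tilde n\ge\iint_{\{q\le n\}}\nu\zeta+\iint\min\{q,n\}\,(\partial_t+\Delta+V\cdot\nabla)\zeta .
\end{equation}

By \eqref{dense} and \eqref{W3}, the set $\{W>n\}$ fills at most a fraction $C\delta$ of each $Z_i$. By \eqref{frost}, the integral of $\nu$ over the supports of the $\chi_j$ is at most $C\delta\eps$. So the first term in \eqref{cmp} is at least $(1-C\delta)\|\nu\|_1-C\delta\eps$. For the second we use \eqref{zeta}. We estimate the term with $\Delta\zeta_0$ by $\int q(t)\le\|\nu\|_1$, and the other terms by \eqref{W3}. Altogether
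\[
\int\tilde n\ge\big(1-C\delta-CL^{-2}\big)\|\nu\|_1-CL\eps_*\delta\rho_0-C\delta\eps\ge\tfrac12\|\nu\|_1\ge\frac{\delta\rho_0}C=:m_0,
\]
if the parameters are chosen in the stated order. Finally, test the equation for $q$ with a cut-off for $Q_{2s}(x,t_1)$. By \eqref{W2} and the boundedness of $\nu$, this gives $\int_{B_s(x)}q(t_1)\le C's^2$ for $s\le1$, with a new $C'$ independent of $t_1$. The case $s>1$ is trivial. This proves \eqref{wake}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x_0=0$. We have
\[
(\partial_t-\Delta)(\xi u)+\nabla(\xi p)=\xi\big(F-\dv(u\otimes u)\big)+(\partial_t\xi+\Delta\xi)u-2\partial_j(u\,\partial_j\xi)+p\nabla\xi,
\]
and $\xi u-\mathbb P(\xi u)=\nabla\Delta^{-1}(u\cdot\nabla\xi)$. The derivatives of $\xi$ vanish on $Q_{3/4}$, so
\[
\|u-\hat u\|_{L^\infty(Q_{1/2})}\lesssim\sup_t\|u(t)\|_{L^1(B_1)}+\|p\|_{L^1(Q_1)} .
\]
Thus \eqref{new} implies (a) when $\eps_1$ is small. The force term in $E(z,r)$ is at most $2A\eps_1\le\eps/2$. By Poincar\'e's inequality, $E(z,r)>\eps$ therefore implies $r\lesssim\eps^{-2}\iint_{P_r(z)}|\nabla u|^2$, and (b) follows. If also $\eps_1<m_0$, then \eqref{wake} is impossible. Hence $(0,0)$ is regular.
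\end{proof}

\section{Proof of Theorem \ref{thm2}}

For dyadic $r\le1$, divide time into the intervals $J=[jr^2,(j+1)r^2)$ and space into the dyadic cubes $B$ of side $r$. Extend $n$ by zero for $t\ge T$, and set
\[
\mu(J)=\max_B\ r^{-2}\iint_{B\times J}n\ \le m .
\]
Let $N(r,\eta,t_0)$ be the number of intervals $J$ of length $r^2$ that meet $[0,t_0]$ and have $\mu(J)\ge\eta$. For a decomposition $u=v+w$ as in Lemma \ref{fisher} and a time interval $\mathcal I$, write
\[
\cD(\mathcal I)=\int_{\mathcal I}\big(\|\nabla w\|_2^2+\|v\|_4^4\big)\,dt .
\]

\begin{proposition}\label{count}
Assume \eqref{K}. There are $a\in(0,\frac15)$, $r_*>0$ and $C$, independent of $t_0<T$ and of the decomposition, such that
\[
N(r,\eta,t_0)\le C\eta^{-2}r^{a-1}\big(1+\cD([0,t_0])\big)\qquad\text{for }r\le r_*,\ \eta\ge r^{2/5}.
\]
\end{proposition}

\begin{proof}
We may assume $\eta\le m$. With $\alpha$ from Lemma \ref{mono}, let $a_1=\alpha^3/240$ and $a_2=\alpha/40$. Denote by $J'$ the interval that follows $J$. We call $J$ admissible if
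\begin{equation}\label{adm}
\mu(J)\ge\eta,\quad\mu(J')\le2\mu(J),\quad J\cup J'\subset[0,t_0],\quad(m/\eta)^2\,\cD(J\cup J')\le r^{1-a_1}.
\end{equation}

{\bf Step I. The cells fill a definite part of the cube.}
Let $J$ be admissible and let $B$ be a maximizing cube. We claim that at some time $t_J\in J$
\begin{equation}\label{fill}
\big|\{x\in B:n(x,t_J)\ge\tfrac12\eta r^{-3}\}\big|\gtrsim\gamma r^3,\qquad\gamma:=r^{3a_1/\alpha}.
\end{equation}
Rescale so that $J=[0,1)$ and $B$ is a unit cube. Put $Q=B\times J$ and, in terms of the original quantities,
\[
\Lambda=\mu(J)/r\ge r^{-3/5},\qquad\beta=m/\mu(J)\ge1,\qquad R=\cD(J\cup J')/r .
\]
In the new variables $\iint_Qn=\Lambda$, $\iint_{3B\times(0,2)}n\lesssim\Lambda$ and $\cD([0,2])=R$. Also $\beta^2R\le r^{-a_1}$. The function $g=\Lambda^{-1}n\one_Q$ satisfies $\iint g=1$ and $\|g(t)\|_1\le\beta$. Let $\omega\ge1$ solve $\cL\omega=g$, $\omega(0)=1$, on the time interval $(0,2)$. Put
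\[
X=\nabla\ln\omega,\qquad Y=\iint g^{1+\alpha}\omega^{-\alpha}<\infty .
\]
By \eqref{nash} and Duhamel's formula,
\begin{equation}\label{om}
\|\omega\|_{L^{3/2}(Q)}\lesssim1,\qquad\|\omega\|_{L^s(Q)}\lesssim\beta\quad(s\le\tfrac52),\qquad
\iint_{3B\times(0,2)}\omega(1+|u|)^{\frac1{1-\alpha}}\lesssim1+R .
\end{equation}
For the last bound, let $e=1/(1-\alpha)\le\frac{10}9$. A solution $\omega'\ge0$ of $\cL\omega'=0$ of unit mass satisfies, a time $t$ after its start,
\[
\int\omega'|u|^e\lesssim t^{-e/4}\|\nabla w\|_2^e+t^{-3e/8}\|v\|_4^e .
\]
The time integral of the right side is $O(1+R)$ by Young's inequality.

Apply Lemma \ref{mono} with $\psi=1$ on $Q$, and $\psi=0$ outside $3B$ and at $t=2$. By H\"older's inequality and \eqref{om},
\begin{equation}\label{Y}
\Lambda^\alpha Y\lesssim\iint\omega^{1-\alpha}|X|^{2+2\alpha}+\Lambda^\alpha(1+R).
\end{equation}
We show next that
\begin{equation}\label{interp}
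\iint\omega^{1-\alpha}|X|^{2+2\alpha}\lesssim1+Y+\beta^2R .
\end{equation}
For $\lambda\ge1$ let $\ell=\beta^2\lambda^{3/4}$. Write $g=g_1+g_2$ with $g_1=g\one_{\{g\le\lambda\omega,\ \omega\le\ell\}}$, and $\omega=1+\omega_1+\omega_2$ with $\cL\omega_i=g_i$, $\omega_i(0)=0$. The source $g_1$ vanishes where $\omega_1>\ell$, so $\omega_1\le\ell$. The function $\Omega=2\omega\ell/(\omega+\ell)$ is concave and increasing in $\omega$, so $\cL\Omega\ge0$. It lies between $\min\{\omega,\ell\}$ and $2\min\{\omega,\ell\}$. Lemma \ref{fisher} with $\theta=\omega_1$ gives
\[
\iint\frac{|\nabla\omega_1|^4}{\omega^3}\lesssim\iint_{\{g\le\lambda\omega\}}\frac{g^2}\omega+\ell R .
\]
Testing the equation for $\omega_2$ with $1-(1+\omega_2)^{-\alpha}$ gives $\iint\omega^{-1-\alpha}|\nabla\omega_2|^2\lesssim\iint g_2$. In the same way $\iint\omega^{1-\alpha}|X|^2\lesssim1$, which handles the set $\{|X|\le2\}$ in \eqref{interp}. By Chebyshev's inequality,
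\[
\iint_{\{|X|^2>4\lambda\}}\omega^{1-\alpha}\lesssim\frac1{\lambda^2}\iint_{\{g\le\lambda\omega\}}\frac{g^2}\omega+\frac{\beta^2R}{\lambda^{5/4}}+\frac1\lambda\iint_{\{g>\lambda\omega\}}g+\iint_{Q\cap\{\omega>\ell\}}\omega .
\]
Multiply by $\lambda^\alpha$ and integrate over $\lambda\ge1$. The first and third terms give $O(Y)$, and the second gives $O(\beta^2R)$. The fourth gives at most $C\beta^{-2(s-1)}\iint_Q\omega^s$ with $s=1+\frac43(1+\alpha)\in(2,\frac52)$. This is $O(1)$ by \eqref{om}. Thus \eqref{interp} holds.

For small $r_*$ the number $\Lambda$ is large, so \eqref{Y} and \eqref{interp} give $Y\lesssim1+\beta^2R\lesssim r^{-a_1}$. For the set $Q'=\{g\ge\frac12\}\subset Q$ we then have
\[
\frac12\le\iint_{Q'}g\le Y^{\frac1{1+\alpha}}\Big(\iint_{Q'}\omega\Big)^{\frac\alpha{1+\alpha}}\lesssim\big(Y|Q'|^{\alpha/3}\big)^{\frac1{1+\alpha}} .
\]
Hence $|Q'|\gtrsim\gamma$, and \eqref{fill} follows from Fubini's theorem.

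{\bf Step II. A spreading Gaussian.}
We return to the original variables. Let $\tau=r^{1-a_2}$, and let $\mathcal I\subset[0,t_0]$ be an interval with $|\mathcal I|\le\tau$ and $\cD(\mathcal I)\le\tau$. In this step $R=r^{-a_2}$, so that $\cD(\mathcal I)\le Rr$. Let $t_i\in\mathcal I$, and let $\omega_i$ solve $\cL\omega_i=0$ with $\omega_i(t_i)=\Gamma(\cdot-x_i,r^2)$. We claim that
\begin{equation}\label{loss}
\int_{\mathcal I\cap\{t>t_i\}}\int\omega_i^{1-\alpha}|\nabla\ln\omega_i|^{2+2\alpha}\lesssim R\tau^{\alpha/2}\le r^{9\alpha/20}.
\end{equation}
Put $s=t-t_i+r^2\in[r^2,2\tau]$ and $I_l=\int\omega_i|\nabla\ln\omega_i|^l$. By \eqref{nash}, $\|\omega_i\|_\infty\lesssim s^{-3/2}$. Apply Lemma \ref{fisher} with $\theta=\omega_i$ and $\Omega=\omega_i+\delta$, and let $\delta\to0$. Multiplying by $s$ and using $I_2\le I_4^{1/2}$, we get
\[
(sI_2)'+C^{-1}sI_4\lesssim s^{-1}+s^{-1/2}\big(\|\nabla w\|_2^2+\|v\|_4^4\big).
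\]
Since $sI_2\lesssim1$ at $t=t_i$, it follows that $\int sI_4\,dt\lesssim\ln(1/r)+R\lesssim R$.

Next,
\[
\frac d{dt}\int\omega_i\sqrt{s+|x-x_i|^2}\lesssim s^{-1/2}+s^{-1/4}\|\nabla w\|_2+s^{-3/8}\|v\|_4 ,
\]
so $\int\omega_i|x-x_i|\lesssim R\sqrt s$. Let $e=2\alpha/(1-\alpha)<\frac14$. H\"older's inequality with the weight $1+|x-x_i|/(R\sqrt s)$ gives $\int\omega_i^{1-e}\lesssim(R\sqrt s)^{3e}$. Hence the left side of \eqref{loss} is at most
\[
\int I_4^{\frac{1+\alpha}2}\Big(\int\omega_i^{1-e}\Big)^{\frac{1-\alpha}2}dt
\lesssim R^{3\alpha}\Big(\int sI_4\,dt\Big)^{\frac{1+\alpha}2}\Big(\int_0^{2\tau}s^{\frac{2\alpha-1}{1-\alpha}}ds\Big)^{\frac{1-\alpha}2}\lesssim R\tau^{\alpha/2}.
\]

{\bf Step III. Few concentrations occur in $\mathcal I$.}
Consider the admissible $J$ with $t_J\in\mathcal I$. Keeping at least half of them, we obtain times $t_1<\dots<t_H$ with gaps at least $r^2$. Let $x_i$ be the center of the corresponding cube, and put $\omega(t)=\sum_{t_i\le t}\omega_i(t)$. By \eqref{nash}, $\omega\lesssim r^{-3}\sum_{j\ge1}j^{-3/2}\lesssim r^{-3}$. We follow the quantity
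\[
\mathcal M(t)=\int\omega^{1-\alpha}n^\alpha\Phi(c)\le2H^{1-\alpha}m^\alpha .
\]
By concavity and \eqref{fill}, its jump at $t_i$ is at least
\[
(1-\alpha)\int\big(\omega_i\,\omega^{-\alpha}n^\alpha\big)(t_i)\gtrsim\gamma\eta^\alpha\ge r^{\alpha^2/80+2\alpha/5}.
\]
Between the jumps we use Lemma \ref{mono} with $g=0$. We may let $\psi\to1$, since $y$ is integrable and $u$ is bounded. Jensen's inequality and $\omega\ge\omega_i$ give
\[
\omega^{1-\alpha}|\nabla\ln\omega|^{2+2\alpha}\le\sum_{t_i\le t}\omega_i^{1-\alpha}|\nabla\ln\omega_i|^{2+2\alpha}.
\]
By \eqref{loss}, the total decrease of $\mathcal M$ is at most $CHr^{9\alpha/20}$. For small $r_*$ this is less than half the sum of the jumps. Therefore $H\gamma\eta^\alpha\lesssim H^{1-\alpha}$, that is,
\begin{equation}\label{H}
H\lesssim\eta^{-1}\gamma^{-1/\alpha}=\eta^{-1}r^{-a_2/2}.
\end{equation}

{\bf Step IV. Summation.}
Write $\cD=\cD([0,t_0])$. We can divide $[0,t_0]$ into $O((1+\cD)/\tau)$ intervals $\mathcal I$ as in Step II. By \eqref{H}, the number of admissible $J$ is $O(\eta^{-1}r^{a_2/2-1}(1+\cD))$. At most $C\eta^{-2}r^{a_1-1}\cD$ intervals satisfy the third condition in \eqref{adm} and violate the fourth.

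Since $\mu\le m$, every $J$ with $\mu(J)\ge\eta$ is followed within $O(\ln\frac1r)$ steps by an interval that satisfies the first two conditions (possibly $J$ itself). If $J$ meets $[0,t_0]$, that interval also satisfies the third, unless $J$ is within $O(\ln\frac1r)$ steps of $t_0$. Thus
\[
N(r,\eta,t_0)\lesssim\ln\tfrac1r\,\big(1+\eta^{-2}r^{a_1-1}\cD+\eta^{-1}r^{a_2/2-1}(1+\cD)\big),
\]
and the proposition holds with $a=a_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $0<\eta\le1$, and let $r_0\le\min\{r_*,\eta^{5/2}\}$ be dyadic. Take a Littlewood-Paley decomposition $F=F_0+\sum_{r\le r_0}\Delta_rF$, where $\Delta_r$ localizes to frequencies of size $1/r$. Let $e_r(t)$ be the indicator function of the union of the intervals $J$ of length $r^2$ with $\mu(J)<\eta$. Define
\[
v_r(t)=\int_0^te^{(t-s)\Delta}\mathbb P\Delta_rF(s)\,e_r(s)\,ds,\qquad v=\sum_{r\le r_0}v_r,\qquad w=u-v .
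\]
Fix $t_0<T$. Since $F\in L^\infty(0,t_0;L^2)$, we have $v\in L^\infty(0,t_0;H^1)\cap L^2(0,t_0;H^2)$. Hence $\cD=\cD([0,t_0])$ is finite.

The kernel of $e^{t\Delta}\mathbb P\Delta_r$ is bounded by $Cr^{-3}e^{-t/(Cr^2)}(1+|x|/r)^{-4}$. So, for $t$ in the $j$-th interval $J_j$,
\begin{equation}\label{vr}
\|v_r(t)\|_1\lesssim r^2,\qquad\|v_r(t)\|_\infty\lesssim\frac1r\sum_{i\le j}e^{-(j-i)/C}\min\{\mu(J_i),\eta\}\lesssim\frac\eta r .
\end{equation}
In particular $\|v_r\|_2\lesssim r^{1/2}$, and $v\in L^\infty(0,T;L^2)$. Given $\lambda>0$, the terms with $r\ge C\eta/\lambda$ add up to at most $\lambda/2$, and the others have total $L^1$ norm $O(\eta^2\lambda^{-2})$. Hence $|\{|v(t)|>\lambda\}|\lesssim\eta^2\lambda^{-3}$, that is,
\begin{equation}\label{v3}
\|v(t)\|_{L^{3,\infty}}\lesssim\eta^{2/3}.
\end{equation}
Next we group the intervals that meet $[0,t_0]$ according to the dyadic size $\eta'$ of $\mu(J)$. By \eqref{vr} and Proposition \ref{count},
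\[
\int_0^{t_0}\|v_r\|_4^4\lesssim r\sum_J\mu(J)^3\lesssim r^{1/5}+r\sum_{r^{2/5}\le\eta'\le m}\eta'^3N(r,\eta',t_0)\lesssim r^a(1+\cD).
\]
Summing the $L^4$ norms over $r$ gives
\begin{equation}\label{v4}
\int_0^{t_0}\|v\|_4^4\lesssim r_0^a(1+\cD).
\end{equation}

The field $w$ solves $\partial_tw-\Delta w+\mathbb P(u\cdot\nabla u)=\mathbb PF_1$, with $F_1=F_0+\sum(1-e_r)\Delta_rF$. Since $\|F\|_1\le Am$, we have $\|F_0\|_{\dot H^{-1}}\lesssim r_0^{-1/2}$ and $\|\Delta_rF\|_{\dot H^{-1}}\lesssim r^{-1/2}$. Therefore
\begin{equation}\label{F1}
\int_0^{t_0}\|F_1\|_{\dot H^{-1}}^2\lesssim r_0^{-1}+\Big(\sum_{r\le r_0}\big(rN(r,\eta,t_0)\big)^{1/2}\Big)^2\lesssim r_0^{-1}+\eta^{-2}r_0^a(1+\cD).
\end{equation}
We have $\int(u\cdot\nabla u)\cdot w=-\int((v+w)\cdot\nabla w)\cdot v$. By the embedding $\dot H^1\subset L^{6,2}$,
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|v\|_{L^{3,\infty}}\|\nabla w\|_2^2+\big(\|v\|_4^2+\|F_1\|_{\dot H^{-1}}\big)\|\nabla w\|_2 .
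\]
By \eqref{v3} we can fix $\eta$ so that $\|v\|_{L^{3,\infty}}\le\eps$ and the first term on the right is absorbed. Then \eqref{v4} and \eqref{F1} give
\[
\|w(t_0)\|_2^2+\cD\le C\big(\|u(0)\|_2^2+r_0^{-1}\big)+C\eta^{-2}r_0^a(1+\cD).
\]
Choose $r_0$ with $C\eta^{-2}r_0^a\le\frac12$. The resulting bound does not depend on $t_0$, and the theorem follows.
\end{proof}

\section{The size of the singular set}

\begin{proof}[Proof of Theorem \ref{thm3}]
We regard $\cS$ as a closed subset of $\R^3$. It suffices to show that $\mathcal H^1(\cS)=0$. Let $\eps,m_0$ be as in Proposition \ref{dich}, and let $\eps'>0$ be much smaller than $\eps$. Take the decomposition of Theorem \ref{thm2} with $\|v\|_{L^{3,\infty}}\le\eps'$.

{\bf Step I. A null set.}
Call a dyadic box $B\times J$ of side $r\le1$ heavy if $r^{-2}\iint_{B\times J}n\ge\eps'$. There are at most $m/\eps'$ heavy boxes over each $J$. Since $\cD([0,T))<\infty$, Proposition \ref{count} shows that the sides of all heavy boxes have a finite sum. In each heavy box put a point mass, equal to its side, at a point with $t<T$. Let $\varpi$ be the sum of these masses and $|\nabla w|^2\,dxdt$. This is a finite measure on $\R^3\times[0,T)$, so $\varpi(\{t>T-h\})\to0$ as $h\to0$. By Vitali's lemma the set
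\[
\cS_0=\Big\{x:\ \limsup_{r\to0}r^{-1}\varpi\big(Q_r(x,T)\big)>0\Big\}
\]
has $\mathcal H^1(\cS_0)=0$.

{\bf Step II. Proposition \ref{dich} applies outside $\cS_0$.}
Let $x_0\notin\cS_0$ and $z_0=(x_0,T)$. We check (a) and (b) for the solution rescaled from $Q_r(z_0)$ to $Q_1$, for all small $r$.

If $s$ is small and $P_s(z)$ meets no heavy box with side in $[s,2s)$, then
\begin{equation}\label{Ebd}
E(z,s)\le C\eps'+C\Big(s^{-1}\iint_{P_s(z)}|\nabla w|^2\Big)^{1/2}.
\end{equation}
Here we used Poincar\'e's inequality and $\int_{B_s}|v|^2\lesssim s\|v\|_{L^{3,\infty}}^2$. A heavy box meets only a bounded number of disjoint balls whose radii are comparable to its side. Hence every disjoint family $P_{s_j}(z_j)$ with $z_j\in Q_{r/4}(z_0)$, $s_j\le r/4$ and $E(z_j,s_j)>\eps$ satisfies
\[
\sum s_j\lesssim\eps^{-2}\varpi\big(Q_{3r}(z_0)\big)=o(r).
\]
This gives (b).

Extend $u$ and $F$ by zero for $t<0$, and write $U(r)=U(z_0,r)$ and $E(r)=E(z_0,r)$. Since $x_0\notin\cS_0$, \eqref{Ebd} gives $r_1>0$ such that $E(r)\le C\eps'$ for $r\le r_1$. For $r\ge r_1$, both $U$ and $E$ are bounded, because $u\in L^\infty(0,T;L^2)$ and $\|F\|_1\le Am$. The proof of \eqref{rec}, applied to Duhamel's formula for $u$ on $\R^3\times(0,T)$, now gives
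\[
U(r)\le C\eps'+C\eps'\sum_{R=2^lr\le r_1,\ l\ge1}\frac rR\big(1+U(R)\big)+C''r\qquad(r\le r_1),
\]
where $C''$ depends on $r_1$ and the solution. Taking the supremum over $r\in[r_2,r_1]$ and letting $r_2\to0$, we see that $U$ is bounded. Taking the upper limit then gives $\limsup_{r\to0}U(r)\le C\eps'$.

For the rescaled solution, $u-\hat u$ is the sum of the heat flow of the initial velocity and the Stokes flow with force $(1-\xi)(F-\dv(u\otimes u))$. By \eqref{oseen}, its supremum over $Q_{1/2}$ is at most
\[
r\|u(0)\|_\infty+C\sum_{l\ge0}2^{-l}\big(U(2^lr)^2+E(2^lr)\big)\le C\eps'+o(1).
\]
The other two terms in (a) are at most $U(r)$ and $E(r)$. So (a) holds for small $r$.

{\bf Step III. The mass at time $T$.}
Choose $t_l\uparrow T$ such that $n(t_l)\,dx$ converges vaguely to a measure $\mathfrak m$. Its total mass is at most $m$. Let $x_0\in\cS\setminus\cS_0$ and let $r$ be small. We scale \eqref{wake} back and pass to the limit along a subsequence of $t_l$. This gives a measure $\lambda\le\mathfrak m$ with
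\begin{equation}\label{lam}
\lambda\big(B_r(x_0)\big)\ge m_0r,\qquad\sup_{x,s}s^{-2}\lambda\big(B_s(x)\big)<\infty .
\end{equation}
In particular, $\mathfrak m(B_r(x_0))\ge m_0r$ for all small $r$. By Vitali's lemma, $\mathcal H^1(\cS)\le Cm/m_0<\infty$. Hence $\mathcal H^2(\cS)=0$, and each measure in \eqref{lam} satisfies $\lambda(\cS)=0$. So in fact
\[
\mathfrak m\big(B_r(x_0)\setminus\cS\big)\ge m_0r\qquad\text{for all }x_0\in\cS\setminus\cS_0\text{ and all small }r .
\]
A second use of Vitali's lemma gives $\mathcal H^1(\cS\setminus\cS_0)\le Cm_0^{-1}\mathfrak m(\mathcal O\setminus\cS)$ for every open set $\mathcal O\supset\cS$. The right side tends to zero as $\mathcal O$ shrinks to the closed set $\cS$. Therefore $\mathcal H^1(\cS)=0$.
\end{proof}

\end{document}
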